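\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Aa}{\mathscr A}
\newcommand{\Ba}{\mathscr B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\ep}{\varepsilon}
\newcommand{\bM}{\mathbf M}
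\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\geo}{I^{\mathrm{geo}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{top}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Curves, Intersection Numbers, and Zigzag Algebras of Arbitrary Coxeter Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov--Seidel in type $A$, and Heng--Nge in type $B$, compute morphism spaces between complexes over a zigzag algebra as intersection numbers of curves.
We extend this dictionary, and its compatibility with folding, to every Coxeter type.
Curves are replaced by coordinates, on which the Artin group acts by explicit piecewise linear formulas.
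We also determine when the replacement can be avoided: among simply-laced diagrams, Dehn twists on a surface compute the morphism spaces exactly in types $A_n$, $\widetilde A_n$ and $D_4$.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov and Seidel \cite{KS} attach a complex of projective modules over the type $A$ zigzag algebra to each graded arc in a punctured disc.
The braid group acts compatibly on arcs and on complexes, and the Poincar\'e polynomial of the morphism space between two such complexes is the graded intersection number of the arcs.
Gadbled, Thiel and Wagner \cite{GTW} prove the same in affine type $A$.

Heng and Nge \cite{HN} treat a non-simply-laced case.
They define a real algebra of type $B_n$ whose complexification is the zigzag algebra of type $A_{2n-1}$, and prove the intersection formula for it.
Their main theorem is an equivariant commutative square, in which lifting an arc to the double branched cover of the disc corresponds to extending scalars from $\R$ to $\C$.
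They note that the algebra has analogues in the other Lie types, and Heng and Licata \cite{HL} have since constructed a categorical action for every Coxeter diagram.
To our knowledge, the curves and their intersection numbers have been available only in types $A$, $\widetilde A$ and their foldings.

We supply this half of the picture in all Coxeter types.
Every Coxeter diagram $\Lambda$ is a folding of a graph $\Gamma$.
Its Artin group $\cA(\Lambda)$ then acts on complexes over the zigzag algebra of $\Gamma$, and each vertex $i$ of $\Lambda$ gives a weighted sum $\bP_i$ of projectives.
In place of arcs we use sequences of Laurent polynomials in two variables $q,t$.
We define twists on these sequences, and functions $\ep_i$, $\ep_i^*$, $\langle i,-\rangle$, by piecewise linear formulas that involve only the Cartan matrix of $\Lambda$.
An \emph{admissible curve} is a sequence obtained by twisting a basic sequence $b_i$.

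\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:int}]\label{intro:int}
For every Coxeter diagram $\Lambda$, the piecewise linear twists define an action of $\cA(\Lambda)$ on admissible curves.
Over any field there is an equivariant bijection $L$ from admissible curves to the union of the orbits of the $\bP_i$ and their shifts.
The bigraded Poincar\'e polynomial of the morphism space from $L(c)$ to $L(c')$ is the intersection number $I(c,c')$.
This is the invariant pairing determined by
\[
I(b_i,c)=d_i\Big((1+t)\max\big(\ep_i(c),\,q^2t\,\ep_i^*(c)\big)-t\langle i,c\rangle\Big),
\]
where the positive constants $d_i$ symmetrise the Cartan matrix.
\end{theorem}

In particular these polynomials do not depend on the field, and the morphism groups over $\Z$ are free for every graph (Corollary \ref{cor:free}).
The commutative square of Heng and Nge extends as follows.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:square}
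For every folding there is an explicit equivariant lifting map $\m$ from curves of type $\Lambda$ to multicurves of type $\Gamma$, and $L=L_\Gamma\circ\m$.
Suppose that the folding comes from the Galois group of an extension $K/k$; this can be arranged for every symmetrisable generalised Cartan matrix.
Then the zigzag algebra $\Aa$ of $\Gamma$ over $K$ has a $k$-form $\Ba$ of type $\Lambda$, and Figure \ref{fig:square} is a commutative square of $\cA(\Lambda)$-equivariant maps.
\end{theorem}

\begin{figure}[h]
\[
\begin{tikzcd}[column sep=large]
\{\text{admissible curves of type }\Lambda\}\ar[r,"\m"]\ar[d,"L_\Ba"'] &
\{\text{admissible multicurves of type }\Gamma\}\ar[d,"L_\Gamma"]\\
\cK(\Ba)\ar[r,"K\otimes_k-"] & \cK(\Aa)
\end{tikzcd}
\]
\caption{The square of Theorem \ref{intro:square}. Here $\cK$ denotes the bounded homotopy category of graded projective modules, and all weights equal $1$.}
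\label{fig:square}
\end{figure}

One would prefer actual curves on a surface to coordinates.
For a simply-laced diagram, the natural candidates are simple closed curves which meet according to the diagram, with the Artin group acting by Dehn twists.
We determine exactly when they work.

\begin{theorem}[Theorem \ref{thm:surface}]\label{intro:surface}
Let $\Gamma$ be a connected simple graph.
There is such a configuration whose geometric intersection numbers give the dimensions of the morphism spaces if and only if $\Gamma$ has type $A_n$, $\widetilde A_n$ or $D_4$.
\end{theorem}

The positive answer in type $D_4$ also gives curves for the cubic form of type $G_2$.
Some negative answers were to be expected, since Labru\`ere \cite{Lab} and Wajnryb \cite{Waj} show that the action by Dehn twists is not faithful for trees outside types $A$ and $D$.
In type $D_n$ that action is faithful \cite{PV}, and yet the intersection formula fails for all $n\geq5$.
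We do not decide whether types such as $F_4$, $H_3$ and $H_4$ have models by multicurves on a surface.

Our formulas come from the theory of crystals.
For $q=t=1$ and an integral Cartan matrix, the elementary operators are those of $B(\infty)$ in the coordinates of Kashiwara \cite{Kas} and Nakashima--Zelevinsky \cite{NZ}; real versions appear in \cite{BBO}.
The twist is modelled on Saito's reflection \cite{Sai} and on the braid group action on extended crystals of Park \cite{Par} and Kashiwara--Kim--Oh--Park \cite{KKOP}.
Park also treats folding in finite type.
The link between crystals, preprojective algebras and reflection functors is due to Kashiwara--Saito \cite{KaSa} and Baumann--Kamnitzer \cite{BK}.
In type $A$, piecewise linear coordinates for curves are classical \cite{Dyn}, and Casals and Christ \cite{CC} realise Lusztig's tropical rules by rigid objects.
We use none of these results in the proofs.
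We also make no new claim about faithfulness: see \cite{BT,HL} for finite type, and \cite{Ope} for framed diagrams of arbitrary type.

\subsection*{Outline of the paper}
Section \ref{sec:curves} constructs the top row of Figure \ref{fig:square}, and Section \ref{sec:zigzag} the bottom row.
Section \ref{sec:relate} attaches a rigid module to a spherical complex and reads coordinates from it.
Section \ref{sec:main} proves the main theorem, and Section \ref{sec:int} the intersection formula.
Section \ref{sec:surfaces} compares the result with curves on surfaces.

\section{Artin Groups, Foldings and Curves in Coordinates}\label{sec:curves}

In this section we define curves, twists, intersection numbers and the lifting map, without reference to any category.

\subsection{Artin groups and foldings}
The Artin group of a Coxeter matrix $(m_{ij})$ has generators $\sigma_i$ and, for each finite $m_{ij}$ with $i\ne j$, the relation $\sigma_i\sigma_j\sigma_i\cdots=\sigma_j\sigma_i\sigma_j\cdots$ with $m_{ij}$ letters on each side.

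Let $\Gamma$ be a finite graph without loops, with $n_{xy}$ edges between the vertices $x$ and $y$.
Its Artin group $\cA(\Gamma)$ has $m_{xy}=2,3,\infty$ according as $n_{xy}=0$, $n_{xy}=1$, $n_{xy}\geq2$.

\begin{definition}
A \emph{folding} of $\Gamma$ is a partition of its vertices into blocks $1,\dots,r$, with no edge inside a block, together with weights $w_x>0$ and real numbers $n_{ij}$ such that
\begin{equation}\label{eq:fold}
\sum_{y\in j}n_{xy}w_y=n_{ij}w_x\qquad\text{for all blocks $i,j$ and all }x\in i .
\end{equation}
Put $d_i=\sum_{x\in i}w_x^2$, so that $d_in_{ij}=d_jn_{ji}$.
The \emph{trivial folding} has one vertex in each block and all weights $1$.
\end{definition}

A folding determines a Coxeter diagram $\Lambda$ on the set of blocks.
Put $m_{ij}=2$ if $n_{ij}=0$, and $m_{ij}=\infty$ if $n_{ij}n_{ji}\geq4$.
Otherwise, consider the vector with entries $\sqrt{n_{ij}}\,w_x$ on $i$ and $\sqrt{n_{ji}}\,w_y$ on $j$.
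It is a positive eigenvector of the full subgraph on $i\cup j$, with eigenvalue $\sqrt{n_{ij}n_{ji}}<2$.
So all components of this subgraph are $ADE$ diagrams with one and the same Coxeter number, which we take as $m_{ij}$.
The two alternating products of $m_{ij}$ bipartite factors are reduced expressions of the longest element \cite[Ch.~V, \S6]{Bou}.
Hence there is a homomorphism
\[
\Psi:\cA(\Lambda)\to\cA(\Gamma),\qquad \sigma_i\mapsto\prod_{x\in i}\sigma_x .
\]

\begin{example}\label{ex:orbits}
If a group acts on $\Gamma$ with no edge inside an orbit, then the orbits form a folding with all weights $1$.
Every symmetrisable generalised Cartan matrix arises as $(2\delta_{ij}-n_{ij})$ from such an action of a cyclic group \cite[14.1.2]{Lus}.
\end{example}

\begin{example}
Every Coxeter matrix arises from a folding; compare \cite{Cri,HL}.
Take as vertices the pairs $(i,v)$ with $v\in\prod_m\{1,\dots,m-1\}$, where $m$ runs over the finite labels $\geq3$ of the matrix.
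If $3\le m_{ij}<\infty$, join $(i,v)$ to $(j,v')$ when $v-v'$ is plus or minus the unit vector in position $m_{ij}$.
If $m_{ij}=\infty$, join $(i,v)$ to $(j,v)$ by two edges.
The weights $\prod_m\sin(\pi v_m/m)$ satisfy \eqref{eq:fold} with $n_{ij}=2\cos(\pi/m_{ij})$.
\end{example}

From now on we fix a folding.

\subsection{Piecewise linear twists}
Let $R=\R[q^{\pm1},t^{\pm1}]$.
Inequalities, maxima and minima in $R$ are coefficientwise.
A \emph{monomial} is an element $q^at^b$, and $u\mapsto\bar u$ inverts $q$ and $t$.
Put $c_{ii}=1+q^2$ and $c_{ij}=-qn_{ij}$ for $i\neq j$.
For $k\geq1$, let $i_k$ be the block congruent to $k$ modulo $r$.

For a finitely supported sequence $a=(a_1,a_2,\dots)$ in $R$, define
\begin{gather*}
\langle i,a\rangle=\sum_l c_{i,i_l}a_l,\qquad
s_k(a)=a_k+\sum_{l>k}c_{i_k,i_l}a_l,\\
g_k(a)=\max\big(s_k(a),s_{k+r}(a),s_{k+2r}(a),\dots\big),\qquad \ep_i(a)=g_i(a).
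\end{gather*}
The operators $\ee_i$ and $\ff_i^u$, for $u\in R$, change only the entries with $i_k=i$:
\[
(\ee_ia)_k=a_k-g_k(a)+g_{k+r}(a),\qquad (\ff_i^ua)_k=a_k+u_k-u_{k+r},
\]
where $u_i=u$ and $u_{k+r}=\min(u_k,-q^{-2}s_k(a))$.
The dual sequence and the dual operators are
\[
a^*_k=\overline{\ep_{i_k}(\ee_{i_{k-1}}\cdots\ee_{i_1}a)},\qquad
\ep_i^*(a)=\overline{\ep_i(a^*)},\qquad
\ee_i^*a=(\ee_ia^*)^*,\qquad
\ff_i^{*u}a=(\ff_i^{\bar u}a^*)^* .
\]
An expression in these operators is \emph{defined} if every sequence occurring in it has finite support.

\begin{definition}
Write $a^\circ=\ee_i\ee_i^*a$. The \emph{twists} of $a$ at $i$ are
\begin{align*}
\tau_i^+a&=\ff_i^{u}\,\ff_i^{*v}a^\circ, & u&=q^2t\,\ep_i^*(a), & v&=-\langle i,a^\circ\rangle-q^2\ep_i(\ee_i^*a),\\
\tau_i^-a&=\ff_i^{*u'}\ff_i^{v'}a^\circ, & u'&=q^{-2}t^{-1}\ep_i(a), & v'&=-q^{-2}\big(\langle i,a^\circ\rangle+\ep_i^*(\ee_ia)\big).
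\end{align*}
\end{definition}

\subsection{Admissible curves and intersection numbers}
The \emph{basic curve} $b_i$ has entry $1$ in position $i$ and $0$ elsewhere.
An \emph{admissible curve} is a sequence obtained by finitely many twists from some $zb_i$, with $z$ a monomial.
Let $\fC_\Lambda$ be the set of admissible curves.
Theorem \ref{thm:main} shows that these twists are always defined and that $\sigma_i^{\pm1}\mapsto\tau_i^\pm$ is an action of $\cA(\Lambda)$.

\begin{definition}
For $c\in\fC_\Lambda$ put
\[
I_i(c)=(1+t)\max\big(\ep_i(c),\,q^2t\,\ep_i^*(c)\big)-t\langle i,c\rangle .
\]
The \emph{intersection number} of $c=\beta(zb_i)$ with $c'$ is $I(c,c')=d_i\,\bar z\,I_i(\beta^{-1}c')$.
\end{definition}

Theorem \ref{thm:int} shows that this does not depend on the choice of $\beta$, $z$ and $i$.

\begin{example}
In type $A_2$ we have $\tau_1^+b_2=(q,1,0,\dots)$ and $c=(\tau_1^+)^2b_2=(q+q^3t,1,0,\dots)$.
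Here $\ep_2(c)=1$, $\ep_2^*(c)=0$ and $\langle2,c\rangle=1-q^4t$, so $I(b_2,c)=1+q^4t^2$.
In the disc, the two terms come from the two common endpoints of the arcs.
\end{example}

\subsection{Lifting curves to multicurves}
Apply the same definitions to the trivial folding, with the vertices of $\Gamma$ numbered block by block.
Positions are then indexed by pairs $(k,x)$ with $x\in i_k$.
An \emph{admissible multicurve} is a sequence obtained by twists $\tau_x^\pm$ from some $z\sum_{y\in Y}\omega_yb_y$, where the vertices in $Y$ are pairwise non-adjacent and $\omega_y>0$.
Let $\fM_\Gamma$ be the set of these.
The \emph{lifting map} is
\[
\m(a)_{k,x}=w_xa_k .
\]

\section{Zigzag Algebras and Their Galois Forms}\label{sec:zigzag}

\subsection{The zigzag algebra of a graph}
Each edge of $\Gamma$ gives two opposite arrows $h,\bar h$.
Over a field $K$, the zigzag algebra $\Aa$ has a basis consisting of idempotents $e_x$ of length $0$, arrows $h\in e_x\Aa e_y$ of length $1$ for $h:x\to y$, and loops $\ell_x\in e_x\Aa e_x$ of length $2$.
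We have $h\bar h=\ell_x$ for $h:x\to y$, and all other products of two basis elements of positive length vanish.
Let $P_x=\Aa e_x$, and let $\cK(\Aa)$ be the bounded homotopy category of finitely generated projective modules graded by length.

A vector of cohomological degree $a$ and internal degree $b$ is given degree $q^bt^{a+b}$.
Thus differentials have degree $t$ and arrows have degree $qt$.
We write $\gdim$ for graded dimension, and $zX$ for $X$ with all degrees multiplied by the monomial $z$.
Let $\HOM(X,Y)$ be the complex of module maps of all degrees.
Let $\fP(X,Y)$ be the graded dimension of its cohomology, and $\hom(X,Y)$ the total dimension.

The group $\cA(\Gamma)$ acts weakly on $\cK(\Aa)$ by autoequivalences \cite{KS,HK}.
The generator $\sigma_x$ acts by the bimodule complex $P_x\otimes e_x\Aa\to\Aa$, so that $\sigma_xX$ is the cone of $P_x\otimes e_xX\to X$.
Its inverse is the two-term complex given by the coevaluation $1\mapsto\ell_x\otimes e_x+e_x\otimes\ell_x+\sum_{h:x\to y}\bar h\otimes h$.
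The group $\cA(\Lambda)$ acts through $\Psi$.

Call $X$ \emph{spherical} if $\hom(X,X)=2$.
An \emph{orthogonal family} is a finite family of spherical complexes $X_s$ with $\hom(X_s,X_{s'})=0$ for $s\neq s'$.
A \emph{weighted complex} is a formal sum $\sum\omega_sX_s$, with $\omega_s>0$, of the isomorphism classes in an orthogonal family.
When all weights are $1$ we identify it with $\bigoplus X_s$.
We extend the actions linearly and $\fP$ bilinearly, and put
\[
\bP_i=\sum_{x\in i}w_xP_x .
\]

\subsection{Galois forms}\label{sub:galois}
Let $K/k$ be a finite Galois extension whose group $G$ acts on $\Gamma$ as in Example \ref{ex:orbits}.
Then $G$ acts semilinearly on $\Aa$.
By Galois descent, $\Ba=\Aa^G$ satisfies $K\otimes_k\Ba\cong\Aa$.
Put $e_i=\sum_{x\in i}e_x$, $P_i^\Ba=\Ba e_i$ and $K_i=(\bigoplus_{x\in i}Ke_x)^G$.
Then $K\otimes_kP_i^\Ba=\bP_i$.

Since $e_x\Aa e_y=0$ for distinct $x,y\in i$, the element $\Psi(\sigma_i)$ acts by $\bigoplus_{x\in i}P_x\otimes e_x\Aa\to\Aa$.
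This is the scalar extension of
\[
R_i=\big(\Ba e_i\otimes_{K_i}e_i\Ba\to\Ba\big).
\]
The inverse complex descends as well, because the sum of the coevaluations is $G$-invariant.

Restricting $K\otimes_kZ$ to $k$ gives $[K:k]$ copies of $Z$.
By the Krull--Schmidt property, scalar extension is therefore injective on homotopy types of bounded complexes of finite-dimensional graded modules or bimodules.
It follows that the $R_i$ define a weak action of $\cA(\Lambda)$ on $\cK(\Ba)$.
The functor $K\otimes_k-$ is equivariant, and it preserves $\fP$ when dimensions over $\Ba$ are taken over $k$.

For $\Gamma=A_{2n-1}$, with $\mathrm{Gal}(\C/\R)$ acting by the flip, $\Ba$ is the type $B_n$ zigzag algebra of Heng and Nge; see the isomorphism in \cite[Proposition 4.1]{HN}.

\section{Relating Complexes and Coordinates}\label{sec:relate}

In this section we discard the loops in the differential of a complex, and so obtain a module over the quadratic dual of $\Aa$.
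For a spherical complex this module is rigid, which forces the linear maps that we need to have maximal rank.
The rigidity statements follow a pattern familiar from sheaves on surfaces; compare Mukai's lemma and \cite{IU}.

\subsection{The module of a complex}
A complex is \emph{minimal} if its differential has no component of length $0$.
Every object of $\cK(\Aa)$ has a minimal representative, unique up to isomorphism of complexes.
Write it as
\[
X=\bigoplus_xP_x\otimes V_x,\qquad d=\sum_hh\otimes\xi_h+\sum_x\ell_x\otimes\zeta_x .
\]
Here $\xi_h:V_x\to V_y$ has degree $q^{-1}$ for $h:x\to y$, and $\zeta_x:V_x\to V_x$ has degree $q^{-2}t^{-1}$.
Put
\[
W_x=\bigoplus_{h:x\to y}V_y,\qquad \out_x=(\xi_h)_h:V_x\to W_x,\qquad \inn_x=\sum_h\xi_{\bar h}:W_x\to V_x .
\]
The equation $d^2=0$ says that $\inn_x\out_x=0$ for all $x$.

By a \emph{module} we shall mean a family $M=(V_x,\xi_h)$ of finite-dimensional bigraded spaces and maps of degree $q^{-1}$ satisfying these relations.
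Thus $X$ has a module, well defined up to isomorphism.
Let $S_x$ be the one-dimensional module at $x$.
The dual $M^*$ has spaces $V_x^*$, with $h$ acting by the transpose of $\xi_{\bar h}$.

Put $\soc_x=\ker\out_x$, $\hd_x=\coker\inn_x$ and $H_x=\ker\inn_x/\im\out_x$, and define
\begin{gather*}
\ep_x(M)=\gdim\soc_x,\qquad \ep_x^*(M)=\gdim\hd_x,\qquad \eta_x(M)=q\gdim H_x,\\
\mu_x(M)=\gdim\big(\soc_x/(\soc_x\cap\im\inn_x)\big),\qquad
\langle x,M\rangle=(1+q^2)\gdim V_x-q\gdim W_x .
\end{gather*}
Counting dimensions in $V_x\to W_x\to V_x$ gives
\begin{equation}\label{eq:euler}
\eta_x(M)=\ep_x(M)+q^2\ep_x^*(M)-\langle x,M\rangle .
\end{equation}
Note also that
\begin{equation}\label{eq:homP}
\HOM(P_x,X)=e_xX=V_x\oplus qtW_x\oplus q^2t^2V_x .
\end{equation}
Its differential consists of $\out_x$ and $\inn_x$ between consecutive summands, and $\zeta_x$ from the first summand to the third.

\subsection{Rigidity}
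For modules $M$ and $N$, let $E^0,E^1,E^2$ be the cohomology groups of
\[
\bigoplus_x\Hom(M_x,N_x)\xrightarrow{\ \delta^0\ }\bigoplus_{h:x\to y}\Hom(M_x,N_y)\xrightarrow{\ \delta^1\ }\bigoplus_x\Hom(M_x,N_x).
\]
Here $\Hom$ means linear maps of all degrees, $(\delta^0f)_h=\xi_hf_x-f_y\xi_h$ and $(\delta^1g)_x=\sum_{h:x\to y}(\xi_{\bar h}g_h+g_{\bar h}\xi_h)$.
The terms are exact in $M$ and in $N$, so there are long exact sequences in both variables.
The groups $E^j(S_x,N)$ for $j=0,1,2$ are $\soc_xN$, $H_xN$ and $\hd_xN$.
Call $M$ \emph{rigid} if $E^1(M,M)=0$.
By transposition, $M^*$ is then rigid too.

\begin{lemma}\label{lem:sph}
Let $(X_s)$ be an orthogonal family, and let $M$ be the module of $X=\bigoplus X_s$.
\begin{enumerate}
\item The module $M$ is rigid.
\item If no $X_s$ is a shift of $P_x$, then the map $\bar\zeta_x:\soc_xM\to\hd_xM$ induced by $\zeta_x$ is injective or surjective.
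\item A spherical complex whose module is supported on pairwise non-adjacent vertices is a shift of some $P_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y,Y'$ be minimal complexes with modules $N,N'$, and let $\pi$ be the cohomological parity operator of $Y$.
Decompose $\HOM(Y,Y')$ by length, and replace a map $f$ of length $j$ and cohomological degree $|f|$ by $f\pi^{|f|+j}$.
The differential then becomes the sum of $\delta^0$, $\delta^1$ and a map from length $0$ to length $2$.
The last map induces $\partial:E^0(N,N')\to E^2(N,N')$, and
\[
\hom(Y,Y')=\dim\ker\partial+\dim E^1(N,N')+\dim\coker\partial .
\]
Moreover, $\ker\partial$ corresponds to the space of length $0$ parts of cocycles.

Now let $Y=Y'$ be spherical.
The trace pairing identifies $E^2(N,N)^*$ with $\{f:\xi f+f\xi=0\}$, which is isomorphic to $E^0(N,N)$ by $f\mapsto f\pi$.
Hence $\ker\partial$ and $\coker\partial$ have the same dimension.
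The kernel contains the identity, so both have dimension $1$, and $E^1(N,N)=0$.
For distinct members of the family all three terms vanish.
This proves (1).
It also shows that each $X_s$ is indecomposable, and that the length $0$ part of any cocycle in $\HOM(X,X)$ is a linear combination of the projections onto the $X_s$.

Suppose that $\bar\zeta_x$ is neither injective nor surjective.
Choose a non-zero homogeneous $v\in\ker\bar\zeta_x$, and a non-zero homogeneous functional $\phi$ on $V_x$ which kills $\im\inn_x+\zeta_x(\soc_x)$.
By \eqref{eq:homP}, $v$ is the length $0$ part of a cocycle $P_x\to X$.
Since $\phi\inn_x=0$ and $\phi\zeta_x$ factors through $\out_x$, the functional $\phi$ is the length $0$ part of a cocycle $X\to P_x$.
The composite $X\to X$ has length $0$ part $v\otimes\phi$, of rank one.
So some $X_s$ has a one-dimensional module at $x$, which proves (2).

In (3), indecomposability forces the support to be a single vertex $x$.
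Then $\bar\zeta_x=\zeta_x$ is a nilpotent endomorphism of $V_x\neq0$, and (2) applies.
\end{proof}

Let $\ee_xM=M/\soc_xM$, and let $\ee_x^*M\subseteq M$ be obtained by replacing $V_x$ with $\im\inn_x$.
Duality exchanges the two operations.
Both $\ee_x\ee_x^*M$ and $\ee_x^*\ee_xM$ have the image of $\out_x\inn_x$ at $x$, and they are isomorphic.

\begin{lemma}\label{lem:rigid}
If $M$ is rigid, then so are $\ee_xM$ and $\ee_x^*M$.
Moreover, $\mu_x(M)=0$ or $\eta_x(M)=0$.
\end{lemma}

\begin{proof}
Let $N=\ee_x^*M$.
Then $T=M/N$ is a sum of shifts of $S_x$, and $\hd_xN=0$.
So $E^2(T,N)=0=E^0(N,T)$.
Hence $E^1(M,N)\to E^1(N,N)$ is surjective and $E^1(N,N)\to E^1(N,M)$ is injective.
Their composite factors through $E^1(M,M)=0$, so $N$ is rigid.
The case of $\ee_xM$ is dual.
Finally, if $\mu_x(M)\neq0$, then a shift of $S_x$ is a direct summand of $M$, so $H_xM=E^1(S_x,M)=0$.
\end{proof}

\subsection{Coordinates of a module}
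For a block $i$, let $\ee_i$ and $\ee_i^*$ act on modules as the products of the $\ee_x$ and of the $\ee_x^*$ over $x\in i$.
The factors do not interact, since the vertices of a block are non-adjacent.
Put $M^{(0)}=M$ and $M^{(k)}=\ee_{i_k}^*M^{(k-1)}$.
The arrows lower the exponent of $q$, so any $r$ consecutive steps remove the part with highest exponent.
Hence $M^{(k)}=0$ for large $k$.

A \emph{weighted module} is a formal sum $\bM=\sum\omega_sM_s$ with $\omega_s>0$.
It is \emph{rigid} if $\bigoplus M_s$ is.
We apply operations termwise and extend the numerical invariants linearly.
Lemma \ref{lem:rigid} then holds for weighted modules.

\begin{definition}
A weighted module $\bM$ \emph{has coordinates} $a$ if $\ep_x^*(\bM^{(k-1)})=w_xa_k$ for all $k$ and all $x\in i_k$.
A weighted complex has coordinates $a$ if its weighted module does.
\end{definition}

In this case \eqref{eq:fold} gives
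\begin{equation}\label{eq:weight}
\langle x,\bM^{(k)}\rangle=w_x\sum_{l>k}c_{i,i_l}a_l\qquad\text{for }x\in i\text{ and }k\geq0 .
\end{equation}

\begin{proposition}\label{prop:coord}
Let $\bM$ be a rigid weighted module and let $i$ be a block.
\begin{enumerate}
\item If $\bM$ has coordinates $a$, then $\ep_x(\bM)=w_x\ep_i(a)$ for all $x\in i$, and $\ee_i\bM$ has coordinates $\ee_ia$.
\item If $\ee_i\bM$ has coordinates $a$ and $\ep_x(\bM)=w_xu$ for all $x\in i$, then $\bM$ has coordinates $\ff_i^ua$.
\item If $\bM$ has coordinates $a$, then $\bM^*$ has coordinates $a^*$.
\end{enumerate}
Statements (1) and (2) also hold with $\ep,\ee,\ff$ replaced by $\ep^*,\ee^*,\ff^*$.
\end{proposition}

\begin{proof}
Fix $x\in i$.
For $k$ with $i_k=i$, let $\nu_k$, $\theta_k$, $\mu_k$, $\eta_k$ be the values of $\ep_x$, $\ep_x^*$, $\mu_x$, $\eta_x$ on $\bM^{(k-1)}$.
By Lemma \ref{lem:rigid}, one of the non-negative elements $\mu_k$, $\eta_k$ is zero.

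For a submodule $N\subseteq M$ we have $\soc_xN=N_x\cap\soc_xM$.
The modules $M^{(k)}$ and $M^{(k+r-1)}$ agree at $x$.
Together with \eqref{eq:euler}, this gives
\begin{equation}\label{eq:rec}
\mu_k=\nu_k-\nu_{k+r},\qquad \eta_k=\nu_k-\theta_k-\langle x,\bM^{(k)}\rangle .
\end{equation}
Furthermore, $(\ee_iM)^{(k)}$ is the image of $M^{(k)}$.
So passing from $\bM$ to $\ee_i\bM$ replaces $\theta_k$ by $\theta_k-\mu_k$, and does not change the layers of the filtration in other blocks.

(1) By \eqref{eq:weight} and \eqref{eq:rec}, we have $w_xs_k(a)=\nu_k-\eta_k$ and $\nu_{k+r}=\nu_k-\mu_k$.
Therefore
\[
\nu_k=\max\big(w_xs_k(a),\,\nu_{k+r}\big).
\]
Descending induction gives $\nu_k=w_xg_k(a)$, and both claims follow.

(2) Now $\theta_k=w_xa_k+\mu_k$.
The kernel of $\bM^{(k)}\to(\ee_i\bM)^{(k)}$ is supported on $i$, and has graded dimension $\nu_{k+r}$ at $x$.
Hence $\langle x,\bM^{(k)}\rangle=w_x(s_k(a)-a_k)+(1+q^2)\nu_{k+r}$.
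Substituting in \eqref{eq:rec} gives $-q^{-2}w_xs_k(a)=\nu_{k+r}+q^{-2}\eta_k$, while $\nu_k=\nu_{k+r}+\mu_k$.
Therefore
\[
\nu_{k+r}=\min\big(\nu_k,\,-q^{-2}w_xs_k(a)\big).
\]
So $\nu_k=w_xu_k$ and $\theta_k=w_x(a_k+u_k-u_{k+r})$, as claimed.

(3) The module $(M^*)^{(k-1)}$ is dual to $\ee_{i_{k-1}}\cdots\ee_{i_1}M$, and $\ep_x^*(N^*)=\overline{\ep_x(N)}$.
So the claim follows by repeated use of (1).
The starred statements follow by applying (1) and (2) to $\bM^*$, and using (3).
\end{proof}

\begin{remark}\label{rem:comparable}
Each maximum and minimum in this proof is taken between two comparable elements of $R$.
On the coordinates of rigid weighted modules, these operations therefore commute with the specialisation $q=t=1$.
\end{remark}

\subsection{The effect of a twist}

\begin{lemma}\label{lem:twist}
Let $M$ and $M'$ be the modules of $X$ and $\Psi(\sigma_i)X$, and put $M^\circ=\ee_i\ee_i^*M$.
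Then $\ee_i^*\ee_iM'\cong M^\circ$, and for every $x\in i$,
\begin{equation}\label{eq:twist}
\ep_x(M')=q^2t\,\ep_x^*(M),\qquad
\ep_x^*(\ee_iM')+q^2\ep_x(\ee_i^*M)=-\langle x,M^\circ\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We compute the module of $\sigma_xX$ for one vertex $x$, dropping the subscript $x$ from $V,W,\inn,\out$.
By \eqref{eq:homP}, the cone is
\[
P_x\otimes\big(t^{-1}V\oplus qW\oplus q^2tV\big)\ \oplus\ X .
\]
The differential on the first part is minus that of \eqref{eq:homP}.
Its three summands map to $X$ by the identity, by the arrows and by $\ell_x$ respectively.

We use Gaussian elimination.
If a complex is $A\oplus B\oplus C$ as a graded module and the component $\phi:A\to B$ of its differential is invertible, then it is homotopy equivalent to $C$ with differential $d_{CC}-d_{CA}\phi^{-1}d_{BC}$.

First cancel $P_x\otimes t^{-1}V$ against $P_x\otimes V\subseteq X$.
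The new components of length $1$ go from the neighbours of $x$ to $P_x\otimes qW$ and to $P_x\otimes q^2tV$.
They are given by $\out\circ\inn$ and $\zeta_x\circ\inn$ respectively.
The only remaining component of length $0$ is $-\inn:qW\to q^2tV$.
Next cancel a complement of its kernel against its image.
The corrections in this step have length $2$, so they do not affect the module.

The result is minimal.
Its module agrees with $M$ away from $x$ and the arrows at $x$, and it has
\[
V'=q\ker\inn\ \oplus\ q^2t\coker\inn .
\]
The map $\out'$ is the inclusion into $W$ on the first summand and zero on the second.
The first component of $\inn'$ is $\out\circ\inn$.
The data at the other vertices of the block are untouched, so this describes $M'$ at every $x\in i$.

It follows that $\soc_xM'=q^2t\coker\inn$, which is the first equation.
Since $\out'\inn'=\out\inn$, we also get $\ee_i^*\ee_iM'\cong M^\circ$.
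Finally, let $v^\circ=\gdim M_x^\circ$, so that $\gdim\im\inn=v^\circ+\ep_x(\ee_i^*M)$.
Then
\[
v^\circ+\ep_x^*(\ee_iM')=q\gdim\ker\inn=q\gdim W-q^2\big(v^\circ+\ep_x(\ee_i^*M)\big),
\]
which is the second equation.
\end{proof}

\begin{proposition}\label{prop:equiv}
If a weighted complex $\bX$ has coordinates $a$, then $\tau_i^\pm a$ is defined and $\Psi(\sigma_i^{\pm1})\bX$ has coordinates $\tau_i^\pm a$.
\end{proposition}

\begin{proof}
Let $\bM$ and $\bM'$ be the weighted modules of a weighted complex and of its image under $\Psi(\sigma_i)$.
Both are rigid by Lemma \ref{lem:sph}.
So we may apply Proposition \ref{prop:coord} to them and to their images under $\ee_i$ and $\ee_i^*$.

Suppose that $\bM$ has coordinates $a$.
Then $\bM^\circ$ has coordinates $a^\circ$.
By the second equation of \eqref{eq:twist}, $\ee_i\bM'$ has coordinates $\ff_i^{*v}a^\circ$.
By the first, $\bM'$ has coordinates $\ff_i^u\ff_i^{*v}a^\circ=\tau_i^+a$.

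Suppose instead that $\bM'$ has coordinates $a$.
Then $\bM^\circ\cong\ee_i\ee_i^*\bM'$ has coordinates $a^\circ$.
The same two equations show that $\ee_i^*\bM$ has coordinates $\ff_i^{v'}a^\circ$, and that $\bM$ has coordinates $\tau_i^-a$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be the Coxeter diagram of a folding of $\Gamma$, and let $K$ be any field.
\begin{enumerate}
\item The twists define actions of $\cA(\Lambda)$ on $\fC_\Lambda$ and of $\cA(\Gamma)$ on $\fM_\Gamma$.
\item There are unique equivariant maps $L$ and $L_\Gamma$ from $\fC_\Lambda$ and $\fM_\Gamma$ to weighted complexes with
\[
L(zb_i)=z\bP_i,\qquad L_\Gamma\Big(z\sum\omega_yb_y\Big)=z\sum\omega_yP_y .
\]
Both are injective, and their inverses are given by taking coordinates.
\item The map $\m$ sends $\fC_\Lambda$ to $\fM_\Gamma$, is equivariant along $\Psi$, and satisfies $L_\Gamma\circ\m=L$.
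\item For a Galois form $\Ba$ there is a unique equivariant map $L_\Ba$ with $L_\Ba(zb_i)=zP_i^\Ba$.
It is injective, and $K\otimes_kL_\Ba(c)\cong L_\Gamma(\m(c))$.
\item Two admissible curves which agree at $q=t=1$ differ by a monomial factor.
\end{enumerate}
\end{theorem}

\begin{proof}
The weighted complex $z\bP_i$ has coordinates $zb_i$.
By Proposition \ref{prop:equiv}, every word in the twists is defined on $zb_i$.
It yields the coordinates of $\Psi(\beta)z\bP_i$, where $\beta$ is the element that the word represents.
So the twists define an action, and taking coordinates is an equivariant surjection from the set of all $\Psi(\beta)z\bP_i$ onto $\fC_\Lambda$.
The same argument for the trivial folding applies to $\fM_\Gamma$.
This proves (1).

For (2) we must show that these surjections are injective.
By equivariance, it suffices to consider a weighted complex $\bX$ with the same coordinates as some $z\sum_{y\in Y}\omega_yP_y$.
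Its module is supported on $Y$.
By Lemma \ref{lem:sph}(3), each of its members is a shift of some $P_y$.
By orthogonality, no $y$ occurs twice.
The coordinates then determine the weights and the shifts, so $\bX=z\sum\omega_yP_y$.

By definition, a weighted complex with coordinates $a$ for the given folding has coordinates $\m(a)$ for the trivial folding.
This gives (3).

For (4), we have $K\otimes_k\beta(zP_i^\Ba)\cong L(\beta(zb_i))$.
Scalar extension is injective on isomorphism classes by Section \ref{sub:galois}.
So $L_\Ba$ is well defined and has the stated properties.

For (5), Remark \ref{rem:comparable} shows that twisting preserves agreement at $q=t=1$.
So we may assume that one of the curves is a monomial multiple of $b_j$.
Coordinates are non-negative, so the other curve is $ub_j$ with $u\geq0$ and $u(1,1)=1$.
As in the proof of (2), each $P_y$ with $y\in j$ occurs exactly once in $L(ub_j)$, with some weight and shift.
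Hence $u$ is a monomial.
\end{proof}

\section{Intersection Numbers and Graded Dimensions of Morphism Spaces}\label{sec:int}

\begin{theorem}\label{thm:int}
For all admissible curves $c$ and $c'$,
\[
\fP\big(L(c),L(c')\big)=I(c,c').
\]
In particular, $I$ is well defined and $\cA(\Lambda)$-invariant.
For a Galois form, the same formula holds with $L_\Ba$ in place of $L$.
\end{theorem}

\begin{proof}
Let $\bX$ be a weighted complex with weighted module $\bM$.
We claim that
\begin{equation}\label{eq:formula}
\fP(P_x,\bX)=(1+t)\max\big(\ep_x(\bM),\,q^2t\,\ep_x^*(\bM)\big)-t\langle x,\bM\rangle .
\end{equation}
The cohomology of \eqref{eq:homP} is $\ker\bar\zeta_x\oplus qtH_x\oplus q^2t^2\coker\bar\zeta_x$, and $\bar\zeta_x$ has degree $q^{-2}t^{-1}$.
Let $\rho$ be the weighted sum of the graded dimensions of $\soc_x/\ker\bar\zeta_x$ over the members of $\bX$.
Using \eqref{eq:euler}, we find
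\begin{align*}
\fP(P_x,\bX)&=(\ep_x-\rho)+t\eta_x+(q^2t^2\ep_x^*-t\rho)\\
&=(1+t)\big(\ep_x+q^2t\,\ep_x^*-\rho\big)-t\langle x,\bM\rangle .
\end{align*}
So we must show that $\rho=\min(\ep_x,q^2t\,\ep_x^*)$.

If no member of $\bX$ is a shift of $P_x$, this follows from Lemma \ref{lem:sph}(2).
Otherwise one member is $zP_x$, say with weight $\omega$.
The other members are orthogonal to $P_x$, so $\bar\zeta_x$ is bijective for them.
Then $\ep_x=\rho+\omega z$ and $q^2t\,\ep_x^*=\rho+\omega q^2tz$, whose coefficientwise minimum is again $\rho$.
This proves \eqref{eq:formula}.

For $x\in i$, Proposition \ref{prop:coord} and \eqref{eq:weight} now give $\fP(P_x,L(c'))=w_xI_i(c')$.
Summing with the weights $w_x$ gives $\fP(\bP_i,L(c'))=d_iI_i(c')$.
The theorem follows, since $L$ is equivariant and autoequivalences preserve $\fP$.
\end{proof}

The zigzag algebra and the bimodule complexes for $\sigma_x^{\pm1}$ are defined over $\Z$.

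\begin{corollary}\label{cor:free}
Let $\Gamma$ be any finite graph without loops, let $x,y$ be vertices, and let $\beta$ be a word in the generators of $\cA(\Gamma)$ and their inverses.
Then $\fP(P_x,\beta P_y)$ does not depend on the field, and the cohomology of $\HOM(P_x,\beta P_y)$ over $\Z$ is free abelian.
\end{corollary}

\begin{proof}
The intersection number is defined without reference to a field.
The integral complex is a bounded complex of finitely generated free abelian groups, and its formation commutes with base change.
Its cohomology has the same dimension over every field, so it has no torsion by the universal coefficient theorem.
\end{proof}

\begin{remark}
Take $\Gamma=A_{2n-1}$ with its real form of type $B_n$.
Up to the normalisation of gradings, the complex that \cite{HN} attaches to an arc lies in the image of $L_\Ba$.
So every arc has coordinates, and $I$ is the trigraded intersection number of \cite{HN} at $q_3=1$.

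The third grading is covered too.
The $\Z/2\Z$-graded projectives $P_1,P_1\langle1\rangle,P_2,\dots,P_n$ of \cite{HN} and their even morphisms form the real zigzag algebra of type $D_{n+1}$.
In the notation of that paper, the two additional arrows are $(1|2)(ie_2)$ and $-(ie_2)(2|1)$.
Theorem \ref{thm:int} for $D_{n+1}$ therefore computes the trigraded Poincar\'e polynomial, and does so on the larger orbits of $\cA(D_{n+1})$.
\end{remark}

\section{Curves on Surfaces}\label{sec:surfaces}

In this section $\Gamma$ is a connected simple graph with the trivial folding.
A \emph{$\Gamma$-configuration} is a family of simple closed curves $\gamma_x$ in general position on a compact oriented surface, with $|\gamma_x\cap\gamma_y|=n_{xy}$ for $x\neq y$.
The generator $\sigma_x$ acts on isotopy classes of curves by the Dehn twist $T_{\gamma_x}$.
Write $\geo$ for the geometric intersection number.
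We call the configuration a \emph{model} if
\[
\hom(P_x,\beta P_y)=\geo(\gamma_x,\beta\gamma_y)
\]
for all $x$, $y$ and $\beta\in\cA(\Gamma)$ such that $\beta P_y$ is not a shift of $P_x$.
By Corollary \ref{cor:free}, this condition does not depend on the field.
It passes to full subgraphs.

\begin{theorem}\label{thm:surface}
The graph $\Gamma$ has a model if and only if it is a path, a cycle or $D_4$.
\end{theorem}

Paths and cycles are known.
By \cite{KS} and \cite{GTW}, the dimension is twice the intersection number of two arcs in a marked disc or annulus, where a common endpoint counts $\frac12$.
In a double cover branched at the marked points, arcs lift to simple closed curves and half twists lift to Dehn twists.
Non-isotopic arcs in minimal position lift to curves in minimal position, by the usual bigon argument; see \cite[\S9.4]{FM}.
We treat $D_4$ in Proposition \ref{prop:D4} and the remaining graphs in Proposition \ref{prop:nogo}.

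\subsection{Curves in type $D_4$}

\begin{lemma}\label{lem:lower}
If $\Gamma$ is a tree, then every $\Gamma$-configuration satisfies $\geo(\gamma_x,\beta\gamma_y)\leq\hom(P_x,\beta P_y)$.
\end{lemma}

\begin{proof}
Shrinking the surface can only increase $\geo$.
So we may assume that it is a regular neighbourhood of the curves, that is, a plumbing of cotangent bundles of circles.
The $\gamma_x$ are then exact and can be graded.
By Corollary \ref{cor:free} we may work over $\F_2$.

The Floer cohomology algebra of the $\gamma_x$ is $\Aa$, with a different grading.
Indeed $h\bar h=\ell_x$ by Poincar\'e duality, and the other products vanish for degree reasons or because $\Gamma$ has no triangles.
Choose a strictly unital minimal $A_\infty$-model $(\Aa,\mu^2,\mu^3,\dots)$.
Dehn twists act on twisted complexes by algebraic twists \cite[Corollary 17.17]{Sei}.
Moreover, Floer cohomology of non-isotopic curves has dimension $\geo$ \cite{dSRS}.

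The operations $\lambda^{k-2}\mu^k$ define an $A_\infty$-structure over $\F_2[\lambda]$.
Fix a word for $\beta$, and form the iterated cones of evaluation and coevaluation over this ring.
The morphisms from $P_x$ to the resulting twist of $P_y$ form a finite complex of free $\F_2[\lambda]$-modules.
At $\lambda=0$ it is $\HOM(P_x,\beta P_y)$, apart from gradings.
Over $\F_2(\lambda)$, rescaling by $\lambda^{\deg}$ recovers the original $A_\infty$-structure, so the complex computes $HF(\gamma_x,\beta\gamma_y)$.
The lemma follows by semicontinuity.
\end{proof}

The opposite inequality uses a surgery in the style of Lickorish \cite{Lic}.

\begin{lemma}\label{lem:surgery}
Let $c,c'$ be non-separating simple closed curves on a connected oriented surface $F$, with $n=\geo(c,c')\geq2$.
Then there are curves $a,b$ meeting once such that $c'=T_a^{\pm1}b$, and such that $\geo(c,a)$ and $\geo(c,b)$ are positive with sum $n$.
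\end{lemma}

\begin{proof}
Put $c$ and $c'$ in minimal position, so that $c$ cuts $c'$ into $n$ segments.
Every component of $F\setminus(c\cup c')$ touches $c'$.
Two components which are adjacent along an arc of $c$ touch the same side of $c'$ at an end of that arc.
Since $F\setminus c'$ is connected, some component $U$ touches both sides of $c'$.
If $U$ touched only one segment, then $U$ together with that segment would be a proper component of $F\setminus c$, which is connected.

Hence $U$ contains an arc from the left side of one segment to the right side of a different segment.
Together with $c'$ it forms a theta graph, whose neighbourhood is a one-holed torus.
Let $a$ and $b$ be the two cycles of this graph other than $c'$.
The three cycles pairwise have intersection number $1$, so $c'=T_a^{\pm1}b$.
The curves $a$ and $b$ meet $c$ in $k$ and $n-k$ points, with $0<k<n$.
These numbers are minimal, because $n\leq\geo(c,a)+\geo(c,b)$.
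\end{proof}

Let $F$ be the torus with three punctures.
Let $\gamma_0$ be a horizontal curve, and let $\gamma_1,\gamma_2,\gamma_3$ be vertical curves with one puncture between each pair.
This is a $D_4$-configuration; replacing the punctures by boundary circles changes no intersection numbers.

\begin{proposition}\label{prop:D4}
There is an equivariant map $c\mapsto X_c$, with $X_{\gamma_x}=P_x$, from isotopy classes of non-separating simple closed curves on $F$ to complexes up to shift.
For non-isotopic curves, $\hom(X_c,X_{c'})=\geo(c,c')$.
\end{proposition}

\begin{proof}
The group $\cA(D_4)$ surjects onto the pure mapping class group of $F$.
The kernel is generated by the central element $\Delta=(\sigma_1\sigma_2\sigma_3\sigma_0)^3$; see \cite{Ger,Sor}.
In particular, $\cA(D_4)$ is transitive on non-separating curves.

Suppose that $\beta\gamma_x=\gamma_y$.
Then $\beta\sigma_x\beta^{-1}=\sigma_y\Delta^m$, and $m=0$ by exponent sums.
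Since $\sigma_xP_x\cong q^2tP_x$, the complex $Y=\beta P_x$ satisfies $\sigma_yY\cong q^2tY$.
But $\sigma_y$ does not change the module away from $y$.
So the module of $Y$ is supported at $y$, and $Y$ is a shift of $P_y$ by Lemma \ref{lem:sph}(3).
Thus the map is well defined.

By Lemma \ref{lem:lower}, it remains to prove $\hom(X_c,X_{c'})\leq n$, where $n=\geo(c,c')$.
We use induction on $n$.
If $n=0$, the curves cut $F$ into two annuli, one of which has exactly one puncture.
A pure mapping class then takes them to two of the vertical curves, so $\hom=0$.
If $n=1$, a pure mapping class takes them to $\gamma_0$ and $\gamma_1$, so $\hom=1$.

For $n\geq2$, take $a$ and $b$ from Lemma \ref{lem:surgery}, and write $(a,b)=\beta(\gamma_0,\gamma_1)$.
Then $X_{c'}=\beta\sigma_0^{\pm1}P_1$ is a cone between shifts of $X_a$ and $X_b$.
By induction,
\[
\hom(X_c,X_{c'})\leq\hom(X_c,X_a)+\hom(X_c,X_b)\leq\geo(c,a)+\geo(c,b)=n .\qedhere
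\]
\end{proof}

\begin{remark}
Horizontal translation by one third permutes $\gamma_1,\gamma_2,\gamma_3$, and makes $F$ a triple cover of the once-punctured torus.
Take the corresponding Galois form $\Ba$ of type $G_2$, for a cyclic cubic extension.
Summing Proposition \ref{prop:D4} over components computes $\hom(P_i^\Ba,\beta P_j^\Ba)$, when these complexes are not shifts of each other, as the intersection number of two lifted multicurves.
The triple cover thus plays the part of the double cover in \cite{HN}.
\end{remark}

\subsection{The remaining graphs}
We shall bound $\hom$ from below by an Euler characteristic.
Put $[X]=\sum_x(\gdim V_x)|_{t=-1}\,\alpha_x$.
Define a symmetric bilinear form by $(\alpha_x,\alpha_x)=q+q^{-1}$ and $(\alpha_x,\alpha_y)=-n_{xy}$ for $x\neq y$.
By \eqref{eq:homP},
\[
\fP(P_x,X)|_{t=-1}=q\,(\alpha_x,[X]),\qquad [\sigma_xX]=[X]-q\,(\alpha_x,[X])\,\alpha_x .
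\]
The second formula is the Burau representation.
The first shows that $\hom(P_x,X)$ is at least the sum of the absolute values of the coefficients of $(\alpha_x,[X])$.

\begin{lemma}\label{lem:stairs}
Let $a_1,\dots,a_{2p}$ be disjoint simple closed curves which each cross $\gamma$ once, in this cyclic order.
Then for $n\geq1$,
\[
\geo\big(\gamma,\ T_{a_1}^nT_{a_2}^{-n}\cdots T_{a_{2p-1}}^{n}T_{a_{2p}}^{-n}\gamma\big)\leq2p(n-1).
\]
\end{lemma}

\begin{proof}
A neighbourhood of the curves is the torus $\R^2/\Z^2$ with holes.
Here $\gamma$ is horizontal at height $0$, the $a_j$ are vertical, and there is a small hole at height $\frac12$ between consecutive $a_j$.
Up to a reflection, the twisted curve is the graph of a function which is alternately $0$ and $n$ over the holes.
It can be isotoped so that these values become $\frac14$ and $n-\frac14$.
Each of its $2p$ slopes then crosses $n-1$ integer heights.
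\end{proof}

\begin{proposition}\label{prop:nogo}
If $\Gamma$ is not a path, a cycle or $D_4$, then it has no model.
\end{proposition}

\begin{proof}
If $\Gamma$ is a tree, then it has a full subgraph $\widetilde D_4$ or $D_5$.
Otherwise it has a full subgraph which is a cycle, and a further vertex adjacent to that cycle.
We treat the three cases in turn.

\smallskip\noindent\emph{Type $\widetilde D_4$.}
Let $0$ be the central vertex, and number the other curves in the order in which they cross $\gamma_0$.
For $\beta=\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}$, Lemma \ref{lem:stairs} gives $\geo(\gamma_0,\beta\gamma_0)=0$.
At $q=1$ we have $\beta\alpha_0=\alpha_0+\dots+\alpha_4$, which pairs with $\alpha_0$ to give $-2$.
So $\beta P_0$ is not a shift of $P_0$, and $\hom(P_0,\beta P_0)\geq2$.

\smallskip\noindent\emph{Type $D_5$.}
Let $1,1',3$ be adjacent to $2$, and let $4$ be adjacent to $3$.
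Put
\[
z_3=(\sigma_1\sigma_2\sigma_3)^4,\qquad z_4=(\sigma_1\sigma_{1'}\sigma_3\sigma_2)^3,\qquad \beta=z_4^2z_3^{-2}.
\]
A neighbourhood of $\gamma_1,\gamma_{1'},\gamma_2,\gamma_3$ is a torus with boundary curves $\partial_{11'},\partial_{13},\partial_{1'3}$, named after the vertical curves between which they lie.
A neighbourhood of $\gamma_1,\gamma_2,\gamma_3$ is bounded by $\partial_{13}$ and by a curve $e$ around the other two holes.
By the chain and star relations \cite{FM,Ger}, $z_3$ acts as $T_{\partial_{13}}T_e$ and $z_4$ acts as $T_{\partial_{11'}}T_{\partial_{13}}T_{\partial_{1'3}}$.
The curve $\gamma_4$ misses $\partial_{11'}$, and crosses each of $\partial_{1'3}$ and $e$ once.
Hence $\beta\gamma_4=T_{\partial_{1'3}}^2T_e^{-2}\gamma_4$, and Lemma \ref{lem:stairs} gives
\[
\geo(\gamma_4,\beta\gamma_4)\leq2 .
\]

Let $U_3\subset U_4$ be the spans over $\C(q)$ of $\alpha_1,\alpha_2,\alpha_3$ and of $\alpha_1,\alpha_{1'},\alpha_2,\alpha_3$.
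Each $z_j$ fixes $U_j^\perp$ pointwise.
It is central in its parabolic subgroup, so it acts on $U_j$ by a scalar.
Its determinant is $q^{24}$.
At $q=1$, the element $z_3$ acts trivially and $z_4$ acts on $U_4$ by $-1$.
So the two scalars are $q^8$ and $-q^6$.
Consequently $\beta$ acts by $q^{-4}$ on $U_3$, by $q^{12}$ on $U_4\cap U_3^\perp$, and by $1$ on $U_4^\perp$.

By Cramer's rule, the orthogonal projections of $\alpha_4$ to $U_3$ and $U_4$ have squared lengths
\[
N_3=\frac{q^2+1+q^{-2}}{(q+q^{-1})(q^2+q^{-2})},\qquad N_4=\frac{q^2+q^{-2}}{q^3+q^{-3}} .
\]
Therefore
\[
(\alpha_4,\beta\alpha_4)=q^{-4}N_3+q^{12}(N_4-N_3)+(q+q^{-1}-N_4)=q^7-q^3+q^{-1}+q^{-3}.
\]
So $\hom(P_4,\beta P_4)\geq4$.

\smallskip\noindent\emph{A cycle with a further vertex.}
Let $x_1,\dots,x_m$ be the cycle, let $y$ be the further vertex, and suppose that we have a model.
Put $g=\sigma_{x_2}\cdots\sigma_{x_{m-1}}$.
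The module of $gP_{x_m}$ is one-dimensional at each of $x_2,\dots,x_m$ and zero elsewhere.
So $\hom(P_{x_1},gP_{x_m})=2$ by \eqref{eq:homP}, and the curves $a=\gamma_{x_1}$ and $b=g\gamma_{x_m}$ have $\geo(a,b)=2$.

The element $\beta=\sigma_{x_1}g\sigma_{x_m}g^{-1}$ acts as $T_aT_b$.
In Thurston's construction \cite{Thu} on a neighbourhood of $a\cup b$, its derivative has trace $2-2^2=-2$.
So some power of $T_aT_b$ is a product of twists along disjoint curves.
It follows that $\geo(\gamma_y,\beta^n\gamma_y)=O(n)$.

At $q=1$, the element $\beta$ acts as the product of the reflections in $\alpha=\alpha_{x_1}$ and $\alpha'=\alpha_{x_2}+\dots+\alpha_{x_m}$.
These satisfy $(\alpha,\alpha')=-2$.
With $\delta=\alpha+\alpha'$, this product is $v\mapsto v-(v,\delta)\alpha-(v,\alpha')\delta$.
Iterating gives
\[
(\alpha_y,\beta^n\alpha_y)=2-n^2(\alpha_y,\delta)^2 .
\]
Since $y$ is adjacent to the cycle, $(\alpha_y,\delta)\neq0$.
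Hence $\hom(P_y,\beta^nP_y)\geq n^2-2$, which is a contradiction for large $n$.
\end{proof}

This completes the proof of Theorem \ref{thm:surface}.

\end{document}
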